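\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ccx}{\widehat{\mathbb{C}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert_\infty}

\begin{document}

\title{Computable Thermodynamic Formalism by Elementary Inequalities}
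\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two criteria of Binder, He, Li, and Shi for the computability of equilibrium states. The first criterion follows from an explicit formula that expresses each integral against the equilibrium state as an infimum of upper semi-computable numbers. The second follows by rewriting a lower bound for the Jacobian as a list of integral inequalities involving only the forward map. Both proofs start from the definitions of computable analysis. We also recover the two applications to expanding Thurston maps, under fewer hypotheses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Individual orbits of a chaotic system are hard to predict, but an algorithm can often approximate their statistics to any prescribed accuracy. Thermodynamic formalism describes these statistics by \emph{equilibrium states}, the invariant measures that maximize the sum of the entropy and the integral of a potential. It is natural to ask when such a measure is computable.

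Complex dynamics gave an early answer. A polynomial with computable coefficients can have a non-computable Julia set \cite{BY06}, and yet its measure of maximal entropy is always computable \cite{BBRY11}. Equilibrium states of distance-expanding maps were treated in \cite{BHLZ25}. Binder, He, Li, and Shi \cite{BHLS25} then found two general criteria that require no uniform expansion, one in terms of the pressure and one in terms of Jacobians, and applied them to expanding Thurston maps. More recently, Hedges \cite[Corollary~2.6]{He26} gave a short proof of a criterion of the first kind for subshifts. That proof follows \cite{BHLZ25} and relies on the block entropies available in the symbolic setting.

All of these computability proofs for measures work in the space of measures and identify the desired measure as the only point of a recursively compact set. In this article we show that the pressure criterion needs no such construction, and that for the Jacobian criterion it can be carried out in a few lines.

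\subsection{Main results}

The terminology of computable analysis is recalled in Section~\ref{sec:prelim}. Following \cite{BHLS25}, a \emph{uniformly computable system} $(X,\rho,\cS,\{X_n\}_{n\in\N},\{T_n\}_{n\in\N})$ consists of a recursively compact computable metric space $(X,\rho,\cS)$, uniformly lower semi-computable open sets $X_n\subseteq X$, and Borel maps $T_n\colon X\to X$ that are uniformly computable on the sets $X_n$. We write $P(T,\phi)$ for the topological pressure and $\cE(T,\phi)$ for the set of equilibrium states.

The first criterion is \cite[Theorem~1.1]{BHLS25}.

\begin{theorem}\label{thm:A}
Consider a uniformly computable system with $X_n=X$ for all $n$, and uniformly computable functions $\phi_n\colon X\to\R$. Let each $T_n$ have finite topological entropy and an upper semicontinuous entropy map $\nu\mapsto h_\nu(T_n)$. Suppose that:
\begin{enumerate}
\item there are uniformly computable functions $\psi_{n,i}\colon X\to\R$, $(n,i)\in\N^2$, such that the numbers $P(T_n,\psi_{n,i})$ are uniformly upper semi-computable and, for each $n$, the closure of $\{\psi_{n,i}:i\in\N\}$ in $C(X)$ contains a neighborhood of $\phi_n$;
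\item the numbers $P(T_n,\phi_n)$ are uniformly lower semi-computable;
\item $\cE(T_n,\phi_n)=\{\mu_n\}$ for each $n$.
\end{enumerate}
Then the measures $\mu_n$ are uniformly computable.
\end{theorem}

A \emph{Misiurewicz--Thurston rational map} is a postcritically-finite rational map of degree at least $2$ with no periodic critical point. The next result contains \cite[Theorem~1.2]{BHLS25}, where the potentials are also required to be H\"older continuous, with computable bounds on their H\"older constants.

\begin{theorem}\label{thm:appA}
Let $f$ be a computable Misiurewicz--Thurston rational map, and let $\phi_n\colon\ccx\to\R$ be uniformly computable functions with $\cE(f,\phi_n)=\{\mu_n\}$ for each $n$. Then the measures $\mu_n$ are uniformly computable.
\end{theorem}

We turn to the second criterion. Let $T\colon X\to X$ and $J\colon X\to[0,+\infty)$ be Borel. A Borel set $A$ is \emph{admissible} for $T$ if $T|_A$ is injective and $T(A)$ is Borel. For a Borel set $Y$, put
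\[
\cM(X,T;Y,J)\coloneqq\Bigl\{\nu\in\cP(X):\nu(T(A))\geq\int_A J\dd\nu\ \text{ for all admissible }A\subseteq Y\Bigr\}.
\]
The following is \cite[Theorem~1.3]{BHLS25}.

\begin{theorem}\label{thm:B}
Consider a uniformly computable system and a recursively enumerable set $L$ of pairs $(n,k)$. Let $Y_{n,k}\subseteq X_n$, $(n,k)\in L$, be uniformly lower semi-computable open sets, with $Y_{n,k}$ admissible for $T_n$, and put $Y_n\coloneqq\bigcup_{k:(n,k)\in L}Y_{n,k}$. Let $J_n\colon X\to[0,+\infty)$ be Borel functions that are uniformly lower semi-computable on the sets $Y_n$. If $\cK_n\subseteq\cP(X)$ are uniformly recursively compact sets with
\[
\cM(X,T_n;Y_n,J_n)\cap\cK_n=\{\mu_n\}\quad\text{for each }n,
\]
then the measures $\mu_n$ are uniformly computable.
\end{theorem}

The last result contains \cite[Theorem~1.4]{BHLS25}, which treats the zero potential and assumes that the critical points are computable. An extension to H\"older potentials by a cone method is mentioned in \cite{BHLS25}, but is not carried out there.

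\begin{theorem}\label{thm:appB}
Let $f\colon\ccx\to\ccx$ be a computable expanding Thurston map. Let $\phi_n\colon\ccx\to\R$ be uniformly computable functions, each H\"older continuous with respect to a visual metric for $f$. Then their equilibrium states are uniformly computable. In particular, the measure of maximal entropy of $f$ is computable.
\end{theorem}

\subsection{Strategy and organization}

Theorem~\ref{thm:A} rests on the identity
\[
\int g\dd\mu_n=\inf_{t\in\Q^+,\ i\in\N}\frac{P(T_n,\psi_{n,i})-P(T_n,\phi_n)+\norm{\phi_n+tg-\psi_{n,i}}}{t}.
\]
Hypotheses (i) and (ii) make the right-hand side upper semi-computable. Because of the norm term, \emph{every} pair $(t,i)$ gives a valid upper bound, so the algorithm need not know the size of the neighborhood in (i). Applied to a partition of unity, these upper bounds determine $\mu_n$. This replaces the argument of \cite[Section~4]{BHLS25}, which uses the regularized entropy and its dual formula, Walters' description of tangent functionals, and the recursive compactness of the sets of invariant measures and of tangent functionals.

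For Theorem~\ref{thm:B}, the proof in \cite[Subsection~5.2]{BHLS25} places test functions in the domain of an injective branch and transports them by the inverse branch. This requires cutoffs, suprema over fibers, and an effective treatment of images of compact sets. We place the test function in the target instead. The Jacobian condition becomes
\[
\int_{Y_{n,k}}J_n\cdot(g\circ T_n)\dd\nu\leq\int g\dd\nu,
\]
and the integrand on the left is lower semi-computable as it stands.

Theorems~\ref{thm:appA} and~\ref{thm:appB} both come from the identity above. The entropy map in Theorem~\ref{thm:appB} can fail to be upper semicontinuous \cite{LS24}, but the identity needs only the differentiability of the pressure. We therefore avoid the analysis of Jacobians and of periodic critical points in \cite[Subsections~5.1, 5.3, and~6.3]{BHLS25}.

Several of the ingredients are known. The link between uniqueness of equilibrium states and differentiability of the pressure is classical \cite{Ru78,Wa92}. Burr and Wolf \cite[Section~3]{BW20} used convexity to compute the derivative of $\beta\mapsto P(T,\beta\phi)$ for subshifts of finite type, and this is the closest precedent that we know for our first argument. Describing computable measures through test functions is standard \cite{HR09}. Our Jacobian inequality is a weighted form of the subinvariance condition \cite[(1.1)]{BHLS25}, and the search that ends the proof of Theorem~\ref{thm:B} is that of \cite{GHR11,BBRY11}. Computing the pressure of a Thurston map from its Ruelle operator follows \cite{BHLS25}.

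Sections~\ref{sec:notation} and~\ref{sec:prelim} contain notation and preliminaries. Theorem~\ref{thm:A} is proved in Section~\ref{sec:I} and Theorem~\ref{thm:B} in Section~\ref{sec:II}; these two sections are independent. Section~\ref{sec:thurston} gives the applications.

\section{Notation}\label{sec:notation}

We write $\Q^+$ for the positive rationals, $a^+\coloneqq\max\{a,0\}$, and $\one_A$ for the indicator of $A$. For a compact metric space $(X,\rho)$, we denote by $C(X)$ the real continuous functions with the uniform norm, and by $\cP(X)$ the Borel probability measures. We set $\pair{\mu}{g}\coloneqq\int g\dd\mu$. The metric
\[
W_\rho(\mu,\nu)\coloneqq\sup\{|\pair{\mu}{g}-\pair{\nu}{g}|:g\text{ is $1$-Lipschitz}\}
\]
induces the weak$^*$ topology on $\cP(X)$. The Riemann sphere $\ccx$ carries the chordal metric $\sigma$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Computable analysis}

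We use the standard definitions; see \cite{We00,HR09,GHR11}. A \emph{computable metric space} $(X,\rho,\cS)$ is a metric space with a dense sequence $\cS=\{s_i\}_{i\in\N}$ of \emph{ideal points} whose mutual distances can be computed to any precision. An \emph{ideal ball} is an open ball with ideal center and positive rational radius. An \emph{oracle} for $x\in X$ is a function $\tau\colon\N\to\N$ with $\rho(s_{\tau(l)},x)<2^{-l}$ for all $l$. A point is \emph{computable} if it has a computable oracle. A function is \emph{computable on} a set $C$ if an algorithm turns each oracle for each $x\in C$ into an oracle for the value at $x$.

A real number is \emph{lower} (resp.\ \emph{upper}) \emph{semi-computable} if it is the supremum (resp.\ infimum) of a computable sequence of rationals. It is computable exactly when it is both. A real function is \emph{lower semi-computable on} $C$ if an algorithm produces such lower approximations to its value from each oracle for each $x\in C$. An open set is \emph{lower semi-computable} if it is the union of a recursively enumerable family of ideal balls.

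A statement is \emph{semi-decidable} if there is an algorithm that halts exactly when it is true. A compact set $K$ is \emph{recursively compact} if it is semi-decidable whether a finite list of ideal balls covers $K$. Throughout, \emph{uniformly} means that a single algorithm, taking the indices as input, serves a whole family. Searches through countably many semi-decidable conditions are run in parallel.

From now on $X$ is recursively compact. The ideal points of $(\cP(X),W_\rho)$ are the rational convex combinations of Dirac masses at ideal points of $X$, and computability of measures refers to this structure. We include proofs of the two standard facts that we need.

\begin{lemma}\label{lem:forall}
The following hold, uniformly in the given algorithms.
\begin{enumerate}
\item If a property of $x\in X$ is semi-decidable from each oracle for $x$, then the points having it form an open set, and it is semi-decidable whether all points have it.
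\item If $u\colon X\to\R$ is lower semi-computable, then $u$ is lower semicontinuous and $\min u$ is lower semi-computable. Hence $\min u$, $\max u$, and $\norm{u}$ are computable if $u$ is computable.
\end{enumerate}
\end{lemma}

\begin{proof}
A halting run reads only finitely many values $\tau(1),\dots,\tau(l)$. So the property holds at every point of $\bigcap_{j\leq l}B(s_{\tau(j)},2^{-j})$, and hence on each ideal ball $B(s,r)$ with $\rho(s,s_{\tau(j)})+r<2^{-j}$ for all $j\leq l$. These balls can be enumerated, and their union is the set of points having the property. It remains to wait until finitely many of them cover $X$. For (ii), apply (i) to the property $u(x)>q$ with $q\in\Q$.
\end{proof}

For each $k\in\N$, find by search ideal points $x_{k,1},\dots,x_{k,m_k}$ whose balls of radius $2^{-k}$ cover $X$, and put
\[
\chi_{k,j}(x)\coloneqq\frac{(2^{-k}-\rho(x,x_{k,j}))^+}{\sum_l(2^{-k}-\rho(x,x_{k,l}))^+}.
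\]
These functions are nonnegative and uniformly computable, and $\sum_j\chi_{k,j}=1$. For $g\in C(X)$ we have
\begin{equation}\label{eq:pu}
\Bigl\lVert g-\sum_j g(x_{k,j})\chi_{k,j}\Bigr\rVert_\infty\leq\sup\{|g(x)-g(y)|:\rho(x,y)<2^{-k}\}.
\end{equation}

\begin{lemma}\label{lem:measure}
Let $\mu_n\in\cP(X)$. If the numbers $\pair{\mu_n}{\chi_{k,j}}$ are uniformly upper semi-computable, then the measures $\mu_n$ are uniformly computable.
\end{lemma}

\begin{proof}
Given $n$ and $k$, put $p_j\coloneqq\pair{\mu_n}{\chi_{k,j}}$. Since $p_j=1-\sum_{l\neq j}p_l$, each $p_j$ is also lower semi-computable, and hence computable. By \eqref{eq:pu}, $W_\rho(\mu_n,\sum_jp_j\delta_{x_{k,j}})\leq2^{-k}$. Find a rational probability vector $(q_j)$ with $\sum_j|p_j-q_j|\,\rho(x_{k,j},x_{k,1})<2^{-k}$. The ideal measure $\sum_jq_j\delta_{x_{k,j}}$ is then within $2^{1-k}$ of $\mu_n$.
\end{proof}

\subsection{Thermodynamic formalism}

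Let $T\colon X\to X$ be continuous with finite topological entropy. Its invariant probability measures form a nonempty compact set $\cM(X,T)$. For $\phi\in C(X)$,
\begin{equation}\label{eq:vp}
P(T,\phi)=\sup\{h_\nu(T)+\pair{\nu}{\phi}:\nu\in\cM(X,T)\},
\end{equation}
and $\cE(T,\phi)$ is the set of maximizers. By \eqref{eq:vp}, $P(T,\cdot)$ is $1$-Lipschitz. If the entropy map is upper semicontinuous, then the supremum is attained for every $\phi\in C(X)$.

\section{Approach I: Difference quotients of the pressure}\label{sec:I}

Let $T\colon X\to X$ be continuous with finite topological entropy, and write $P\coloneqq P(T,\cdot)$. We consider the following differentiability condition on $\phi\in C(X)$ and $\mu\in\cE(T,\phi)$:
\begin{equation}\label{eq:diff}
\lim_{t\to0^+}\frac{P(\phi+tg)-P(\phi)}{t}=\pair{\mu}{g}\quad\text{for each }g\in C(X).
\end{equation}
We first recall the classical reason why it holds in the setting of Theorem~\ref{thm:A}.

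\begin{lemma}\label{lem:diff}
If the entropy map of $T$ is upper semicontinuous and $\cE(T,\phi)=\{\mu\}$, then \eqref{eq:diff} holds.
\end{lemma}

\begin{proof}
For $t>0$ choose $\nu_t\in\cE(T,\phi+tg)$. Using $\mu$ in \eqref{eq:vp} for $\phi+tg$, and $\nu_t$ in \eqref{eq:vp} for $\phi$, we get
\[
\pair{\mu}{g}\leq\frac{P(\phi+tg)-P(\phi)}{t}\leq\pair{\nu_t}{g}.
\]
As $t\to0^+$, we have $h_{\nu_t}(T)+\pair{\nu_t}{\phi}=P(\phi+tg)-t\pair{\nu_t}{g}\to P(\phi)$. By upper semicontinuity, every limit point of $\nu_t$ lies in $\cE(T,\phi)$. Hence $\nu_t\to\mu$, and \eqref{eq:diff} follows.
\end{proof}

\begin{prop}\label{prop:formula}
Let $\mu\in\cE(T,\phi)$ satisfy \eqref{eq:diff}, and let $D\subseteq C(X)$ be a set whose closure contains a neighborhood of $\phi$. Then for each $g\in C(X)$,
\begin{equation}\label{eq:formula}
\pair{\mu}{g}=\inf_{t\in\Q^+,\ \psi\in D}\frac{P(\psi)-P(\phi)+\norm{\phi+tg-\psi}}{t}.
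\end{equation}
\end{prop}

\begin{proof}
For all $t>0$ and $\psi\in C(X)$, \eqref{eq:vp} gives
\[
P(\psi)-P(\phi)\geq\pair{\mu}{\psi-\phi}\geq t\pair{\mu}{g}-\norm{\phi+tg-\psi}.
\]
So each quotient in \eqref{eq:formula} is at least $\pair{\mu}{g}$. For small $t$ we can let $\psi\to\phi+tg$ within $D$, and the quotient then tends to $(P(\phi+tg)-P(\phi))/t$. Now let $t\to0^+$ and use \eqref{eq:diff}.
\end{proof}

\begin{theorem}\label{thm:general}
Let $T_n\colon X\to X$ be continuous maps with finite topological entropy, and let $\phi_n$ be uniformly computable functions satisfying \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:A}. If $\mu_n\in\cE(T_n,\phi_n)$ satisfies \eqref{eq:diff} for each $n$, then the measures $\mu_n$ are uniformly computable.
\end{theorem}

\begin{proof}
Apply \eqref{eq:formula} to $T_n$ and $\phi_n$, with $D=\{\psi_{n,i}:i\in\N\}$ and $g=\chi_{k,j}$. The three terms $P(T_n,\psi_{n,i})$, $-P(T_n,\phi_n)$, and $\norm{\phi_n+t\chi_{k,j}-\psi_{n,i}}$ are upper semi-computable uniformly in all indices, by (i), (ii), and Lemma~\ref{lem:forall}, respectively. The infimum over $(t,i)$ is therefore upper semi-computable uniformly in $(n,k,j)$, and Lemma~\ref{lem:measure} applies.
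\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:A}]
Each $T_n$ is computable on $X$, and hence continuous. Combine Lemma~\ref{lem:diff} with Theorem~\ref{thm:general}.
\end{proof}

\section{Approach II: Jacobians through push-forwards}\label{sec:II}

\subsection{The Jacobian condition as a list of inequalities}

Let $\cG$ be the uniformly computable family of functions
\[
g(x)=\min\Bigl\{1,\ m\max_{j\leq m}\,(r_j-\rho(x,z_j))^+\Bigr\},
\]
indexed by the finite lists $B(z_1,r_1),\dots,B(z_m,r_m)$ of ideal balls. A nonempty open set $U$ is the union of a sequence of ideal balls. Taking the first $m$ of them shows that $\one_U$ is an increasing limit of members of $\cG$.

We use the Lusin--Souslin theorem \cite[Corollary~15.2]{Ke95}: if a Borel map between standard Borel spaces is injective on a Borel set, then the image of that set is Borel.

\begin{lemma}\label{lem:jac}
Let $T\colon X\to X$ and $J\colon X\to[0,+\infty)$ be Borel, and let $Y$ be the union of countably many admissible sets $Y_k$. A measure $\nu\in\cP(X)$ lies in $\cM(X,T;Y,J)$ if and only if
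\begin{equation}\label{eq:jac}
\int_{Y_k}J\cdot(g\circ T)\dd\nu\leq\pair{\nu}{g}\quad\text{for all $k$ and all }g\in\cG.
\end{equation}
\end{lemma}

\begin{proof}
Define Borel measures $\lambda_k(E)\coloneqq\int_{Y_k\cap T^{-1}(E)}J\dd\nu$. The left-hand side of \eqref{eq:jac} is $\pair{\lambda_k}{g}$. By monotone convergence and the outer regularity of $\nu$, condition \eqref{eq:jac} is equivalent to $\lambda_k\leq\nu$ for all $k$.

Suppose $\nu\in\cM(X,T;Y,J)$. For a Borel set $E$, the set $Y_k\cap T^{-1}(E)$ is admissible, with image $T(Y_k)\cap E$. Hence $\lambda_k(E)\leq\nu(T(Y_k)\cap E)\leq\nu(E)$.

Conversely, suppose $\lambda_k\leq\nu$ for all $k$. Split an admissible set $A\subseteq Y$ into disjoint Borel sets $A_k\subseteq Y_k$. Since $T|_A$ is injective, the sets $T(A_k)$ are disjoint and Borel. Thus
\[
\int_AJ\dd\nu=\sum_k\int_{A_k}J\dd\nu\leq\sum_k\lambda_k(T(A_k))\leq\sum_k\nu(T(A_k))=\nu(T(A)).\qedhere
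\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Let $\cU_n$ be the family of functions
\[
u=\one_{Y_{n,k}}\cdot J_n\cdot(g\circ T_n)-g,\qquad(n,k)\in L,\ g\in\cG.
\]
By Lemma~\ref{lem:jac}, a measure $\lambda$ lies outside $\cM(X,T_n;Y_n,J_n)$ exactly when $\pair{\lambda}{u}>0$ for some $u\in\cU_n$.

These functions are lower semi-computable on all of $X$, uniformly in $(n,k,g)$. Indeed, use $0$ as a lower bound for the first term until $x$ is found to lie in $Y_{n,k}$. From then on the algorithms for $J_n$ and $T_n$ apply, and we multiply nonnegative lower approximations of $J_n(x)$ and $g(T_n(x))$.

For $u\in\cU_n$ and $m\in\N$, consider the usual Lipschitz regularization
\[
u_m(x)\coloneqq\min_{y\in X}\,\bigl(u(y)+m\rho(x,y)\bigr).
\]
It is $m$-Lipschitz, and $u_m$ increases to $u$ because $u$ is lower semicontinuous. By Lemma~\ref{lem:forall}, the values of $u_m$ at ideal points are uniformly lower semi-computable. Hence so are the numbers $\pair{\nu}{u_m}$ for ideal measures $\nu$.

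Call an ideal ball $B(\nu,r)$ of $\cP(X)$ \emph{$n$-rejected} if $\pair{\nu}{u_m}>mr$ for some $u\in\cU_n$ and $m\in\N$. The $n$-rejected balls can be enumerated, uniformly in $n$. Their union is the complement of $\cM(X,T_n;Y_n,J_n)$, for the following two reasons.
\begin{itemize}
\item If $\lambda$ lies in such a ball, then $\pair{\lambda}{u}\geq\pair{\lambda}{u_m}\geq\pair{\nu}{u_m}-mr>0$.
\item If $\pair{\lambda}{u}>0$, then monotone convergence gives $m\in\N$ and $r\in\Q^+$ with $\pair{\lambda}{u_m}>2mr$. Each ideal ball of radius $r$ containing $\lambda$ is then $n$-rejected.
\end{itemize}

Given $n$ and $\varepsilon\in\Q^+$, search for an ideal measure $\nu$ and finitely many $n$-rejected balls which, together with $B(\nu,\varepsilon)$, cover $\cK_n$. The search ends, since for $\nu$ within $\varepsilon$ of $\mu_n$ the $n$-rejected balls cover the compact set $\cK_n\setminus B(\nu,\varepsilon)$. The measure $\mu_n$ lies in $\cK_n$ and in no $n$-rejected ball, so the measure $\nu$ that is found satisfies $W_\rho(\nu,\mu_n)<\varepsilon$. \qed

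\section{Applications to expanding Thurston maps}\label{sec:thurston}

We give $(\ccx,\sigma)$ the ideal points $\Q+\mathbf{i}\Q$, which makes it a recursively compact computable metric space. A rational map with computable coefficients is a computable self-map of this space, as one sees in homogeneous coordinates.

\subsection{Expanding Thurston maps}

A \emph{branched covering} $f\colon\ccx\to\ccx$ has the form $z\mapsto z^{\deg_f(y)}$ in suitable oriented topological charts near each point $y$. Counted with these local degrees, every point has the same number $d$ of preimages. The map is a \emph{Thurston map} if $d\geq2$ and the forward orbits of the critical values form a finite set. It is \emph{expanding} if, for some Jordan curve $\mathcal{C}$ containing this set, the largest diameter of a component of $f^{-m}(\ccx\setminus\mathcal{C})$ tends to $0$ as $m\to\infty$. Such a map has \emph{visual metrics}, which induce the usual topology \cite[Chapter~8]{BM17}. The \emph{Ruelle operator} of $\psi\in C(\ccx)$ acts on $C(\ccx)$ by
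\[
\cL_\psi u(x)\coloneqq\sum_{y\in f^{-1}(x)}\deg_f(y)\,u(y)\,e^{\psi(y)}.
\]

We use three facts from \cite[Theorem~1.1, Lemma~5.15, and Theorem~6.13]{Li18}, none of which concerns computability.

\begin{theorem}[Li]\label{thm:Li}
Let $f$ be an expanding Thurston map, and let $\phi,g\colon\ccx\to\R$ be H\"older continuous with respect to a visual metric for $f$. Then:
\begin{enumerate}
\item $\phi$ has a unique equilibrium state $\mu_\phi$;
\item for some $C\geq1$, we have $C^{-1}\leq e^{-mP(f,\phi)}\cL_\phi^m\one(x)\leq C$ for all $m\in\N$ and $x\in\ccx$;
\item the function $t\mapsto P(f,\phi+tg)$ has derivative $\pair{\mu_\phi}{g}$ at $t=0$.
\end{enumerate}
\end{theorem}

\subsection{Computability of the pressure}

The next lemma takes the place of polynomial root finding. It is the usual degree argument, made effective; see \cite{Zi06} for related results on open maps.

\begin{lemma}\label{lem:pre}
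Let $f$ be a computable branched covering of degree $d$. From $\varepsilon\in\Q^+$ and an oracle for $x$, one can compute ideal points $w_1,\dots,w_d$ such that the preimages of $x$, repeated according to local degree, can be listed as $y_1,\dots,y_d$ with $\sigma(w_i,y_i)<2\varepsilon$.
\end{lemma}

\begin{proof}
All balls in this proof are ideal balls of radius less than $1$, so they are round discs. Let $N_V(y)$ be the number of preimages of $y$ in $V$, counted with local degree. By the local form of $f$, the function $N_V$ is locally constant outside $f(\partial V)$. Call a pair of balls $(V,B)$ \emph{proper} if $f(\partial V)\cap\overline{B}=\emptyset$. In that case $N_V$ is constant on $B$.

Search for balls $B,B',V_1,\dots,V_l,W_1,\dots,W_d$ and ideal points $w_i\in W_i$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $x\in B$, $\overline{B'}\subseteq B$, and $f(w_i)\in B'$ for all $i$;
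\item the $V_j$ have radii less than $\varepsilon$ and disjoint closures, the $W_i$ have disjoint closures, and each $\overline{W_i}$ lies in some $V_{j(i)}$;
\item all pairs $(V_j,B)$ and $(W_i,B')$ are proper.
\end{enumerate}
These conditions are semi-decidable by Lemma~\ref{lem:forall}~(i). For example, $(B(v,r),B(c,r'))$ is proper exactly when every $z$ satisfies $\sigma(z,v)\neq r$ or $\sigma(f(z),c)>r'$.

The search ends. Take small balls $V_j$ around the distinct preimages of $x$, and then a small ball $B\ni x$ making each $(V_j,B)$ proper. Pick $y\in B$ that is not a critical value. Since $\sum_jN_{V_j}(y)=\sum_jN_{V_j}(x)=d$, its $d$ distinct preimages all lie in $\bigcup_jV_j$. Take small balls $W_i$ around them, then a small ball $B'\ni y$, and finally ideal points $w_i$ close to these preimages.

Any output is correct. By (a) and (c), $N_{W_i}\geq1$ on $B'$. As the $d$ balls $W_i$ are disjoint, a point $y\in B'$ has one preimage in each of them and no others. Therefore $N_{V_j}(x)=N_{V_j}(y)=\operatorname{card}\{i:j(i)=j\}$. These numbers add up to $d$, so the preimages of $x$ can be listed with $y_i\in V_{j(i)}$.
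\end{proof}

\begin{prop}\label{prop:pressure}
Let $f$ be a computable expanding Thurston map. Then $P(f,\psi)$ is computable for each computable $\psi\colon\ccx\to\R$, uniformly in $\psi$. Consequently, \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:A} hold for $T_n=f$ and any uniformly computable functions $\phi_n$.
\end{prop}

\begin{proof}
Let $u$ be computable and put $v\coloneqq ue^\psi$, so that $\cL_\psi u(x)=\sum_iv(y_i)$. Given $\eta\in\Q^+$, search for an $\varepsilon$ such that the output of Lemma~\ref{lem:pre} satisfies $|v-v(w_i)|<\eta$ on $\overline{B}(w_i,2\varepsilon)$ for all $i$. This is semi-decidable by Lemma~\ref{lem:forall}~(i), and it holds for small $\varepsilon$. Then $\sum_iv(w_i)$ is within $d\eta$ of $\cL_\psi u(x)$. Thus $\cL_\psi u$ is computable, uniformly in $u$ and $\psi$. By iteration and Lemma~\ref{lem:forall}~(ii), the numbers $a_m\coloneqq\min\cL_\psi^m\one$ and $b_m\coloneqq\max\cL_\psi^m\one$ are uniformly computable.

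By Theorem~\ref{thm:Li}~(ii), $m^{-1}\log\cL_\psi^m\one\to P(f,\psi)$ uniformly on $\ccx$ when $\psi$ is Lipschitz for a visual metric. Such functions are dense in $C(\ccx)$, and both sides are $1$-Lipschitz in $\psi$. So the same convergence holds for every continuous $\psi$. Since $\cL_\psi$ is a positive operator, $a_m^l\leq\cL_\psi^{ml}\one\leq b_m^l$ for all $l\in\N$. Letting $l\to\infty$ gives
\[
m^{-1}\log a_m\leq P(f,\psi)\leq m^{-1}\log b_m.
\]
Both bounds tend to $P(f,\psi)$, so it suffices to increase $m$ until they are close.

For the last assertion, let $\psi_{n,i}$, $i\in\N$, run through the rational linear combinations of the functions $\chi_{k,j}$. These are dense in $C(\ccx)$ by \eqref{eq:pu}.
\end{proof}

\subsection{Proofs of the applications}

In both proofs, the topological entropy of $f$ equals $\log d<+\infty$, by Theorem~\ref{thm:Li}~(ii) with $\phi=0$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:appA}]
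A Misiurewicz--Thurston rational map is an expanding Thurston map \cite[Proposition~2.3]{BM17}, and the entropy map of a rational map is upper semicontinuous \cite[Corollary~1, p.~379]{Ly83}. Apply Proposition~\ref{prop:pressure} and Theorem~\ref{thm:A}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:appB}]
By Theorem~\ref{thm:Li}, the potential $\phi_n$ has a unique equilibrium state $\mu_n$, and the limit in \eqref{eq:diff} is $\pair{\mu_n}{g}$ whenever $g$ is Lipschitz for the visual metric. The difference quotients and $\pair{\mu_n}{g}$ are $1$-Lipschitz in $g$, so \eqref{eq:diff} extends to all $g\in C(\ccx)$. Apply Proposition~\ref{prop:pressure} and Theorem~\ref{thm:general}. The choice $\phi_n=0$ gives the measure of maximal entropy.
\end{proof}

\end{document}
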